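# Minimal theories at a compact cardinal: a short proof and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let θ be strongly compact. Shelah proved that a complete $L_{\theta,\theta}$-theory has an extension whose models all have locally saturated reducts if and only if it is stable and lacks the cover property. We give a short, self-contained proof. Shelah's paper also states two companion characterizations in terms of ultrapowers. We show that one implication in each is false: there is a theory of linear orders all of whose regular ultrapowers are saturated. We prove the remaining implications.

## 1. Definitions and results

### Conventions

Throughout, θ is an uncountable strongly compact cardinal, and *small* means of size less than θ. Formulas, theories and elementary submodels are those of $L_{\theta,\theta}$. Symbols have small arity and theories are satisfiable. The letters $x,y,z,a,b,c,d$ denote small tuples, while $t,u,v$ are single variables. We fix a complete theory $T$, in a vocabulary τ, with no small models.

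All ultrafilters are θ-complete and nonprincipal. For $\lambda\ge\theta$, an ultrafilter $D$ on $I$ is *λ-regular* if there are small sets $w_s\subseteq\lambda$ $(s\in I)$ such that each $\alpha<\lambda$ lies in $w_s$ for almost all $s$.

We use the following textbook facts [D, J].

- θ is inaccessible. A set of sentences has a model if all its small subsets do.
- Łoś's theorem holds for $L_{\theta,\theta}$. For each $\lambda\ge\theta$ there is a λ-regular ultrafilter on a set of size $\lambda^{<\theta}$.
- Suppose $\theta\le\mu=\mu^{<\theta}\le|N|$ and the vocabulary of $N$ has size at most μ. Then any set of at most μ elements of $N$ lies in an elementary submodel of size μ.
- The union of an increasing θ-sequence of elementary submodels of $N$ is an elementary submodel of $N$.

A set of formulas in $x$ with parameters in $M$ is *σ-consistent* if each subset of size at most σ is realized in $M$. It is *consistent* if each small subset is realized in $M$, or equivalently if it is realized in an elementary extension. Write $\varphi(x,B)=\{\varphi(x,b):b\in B\}$.

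The model $M$ is *fully μ-saturated* if it realizes every consistent set of fewer than μ formulas. It is *locally μ-saturated* if this holds for sets of the form $\varphi(x,B)$.

The next three notions are from [S, 1.1, 1.3, 3.1].

**Stability.** A *ladder of length γ* for $\varphi(x,y)$ is a sequence $(a_i,b_i)_{i<\gamma}$ such that $\varphi(a_i,b_j)$ holds exactly when $i<j$. The theory $T$ is *stable* ("1-stable" in [S]) if no formula has a ladder of length θ in a model of $T$. By compactness, each formula then has a small bound on the lengths of its ladders.

**Definable stability.** $T$ is *definably stable* if for every $\varphi(x,y)$ there is $\psi(y,z)$ with the following property. Whenever $M\prec N\models T$ and $a\in N$, the set $\{b\in M:N\models\varphi(a,b)\}$ is defined in $M$ by $\psi(y,d)$ for some $d\in M$.

**The ncp.** A small infinite cardinal σ is a *cover bound* for φ if, in every model of $T$, each σ-consistent set $\varphi(x,B)$ is consistent. Any larger small cardinal is then a cover bound too. $T$ has the *ncp* ("θ-n.c.p." in [S]) if every formula has a cover bound.

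### Previous results

The first-order theory is due to Keisler [K] and Shelah [CT, Ch. VI]. For $L_{\theta,\theta}$, the only treatment I know is Shelah's [S]. It states three main conclusions, for $\lambda=\lambda^{<\theta}\ge 2^\theta+|T|$.

- **3.19** (label a33). $T$ is locally $(\lambda,\theta)$-minimal iff it is stable with the ncp.
- **3.20** (label a33g). $T$ is locally Keisler-minimal iff it is definably stable with the ncp, iff it is stable with the ncp.
- **4.9** (label a54). If $|T|=\theta$, then $T$ is fully Keisler-minimal iff it is definably stable with the global ncp (defined in §3).

*Locally $(\lambda,\theta)$-minimal* means that every complete $T_0\supseteq T$ with at most λ new symbols has a complete extension, with at most λ further symbols, whose models have locally saturated τ-reducts. The annotated contents and Theorem 3.17 of [S] ask for local $|M|$-saturation of each model $M$. The abstract asks for local $\lambda^+$-saturation when $|M|>\lambda$. We cover both versions.

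*Locally (fully) Keisler-minimal* means that $M^\lambda/D$ is locally (fully) $\lambda^+$-saturated for every $M\models T$ and every λ-regular $D$ on λ. Such theories exist, so they are exactly the minimal ones in the corresponding Keisler order.

Types have fewer than θ free variables, as in Theorems 3.15, 3.17 and 4.6 of [S], from which the three conclusions are deduced.

### What is new

Our main contribution is a short proof of the following theorem.

**Theorem A.** *The following are equivalent.*

1. *$T$ is stable and has the ncp.*
2. *$T$ is definably stable and has the ncp.*
3. *Every theory $T_0\supseteq T$ has a complete extension $T_1$, with at most $(|\tau|+\theta)^{<\theta}$ new symbols, such that $M{\restriction}\tau$ is locally $|M|$-saturated for every $M\models T_1$.*
4. *There is a theory $T_1\supseteq T$, in any vocabulary, such that $M{\restriction}\tau$ is locally $(2^\theta)^+$-saturated for all sufficiently large $M\models T_1$.*

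Either version of local $(\lambda,\theta)$-minimality follows from (3) and implies (4). So Theorem A gives 3.19 at full strength, together with the second equivalence of 3.20.

The proof in [S] first establishes definability of types (1.4) and saturation of ultrapowers (3.15). It then expands a model by a well-order, a club of elementary initial segments and a cofinal indiscernible set, and analyses how truth values change along the well-order (3.17). Its converse uses a partition theorem, convergent ladders, limit ultrapowers and Solovay's theorem on cardinal arithmetic (3.12, 3.14).

Here (1)⇒(3) takes one greedy construction and one axiom scheme. The converse takes ordinary ultrapowers and one elementary chain. No result of [S] is used.

The other two conclusions cannot be proved as stated, because both assert that Keisler-minimality implies definable stability. We prove everything else in them and refute that implication.

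**Theorem B.** *Let $\lambda=\lambda^{<\theta}\ge2^\theta$.*

*(a) If $T$ is locally Keisler-minimal, then it has the ncp. The converse holds for definably stable $T$.*

*(b) Let $|\tau|\le\theta$. If $T$ is fully Keisler-minimal, then it has the global ncp. The converse holds for definably stable $T$.*

**Theorem C.** *There is a complete theory of linear orders, neither stable nor definably stable, with the following property. For every $\lambda\ge\theta$, every λ-regular ultrapower of any of its models is fully $\lambda^+$-saturated, even for types in λ variables.*

To my knowledge, Theorem C is new. The whole proof of Theorem A is in §2.

**Sources of ideas.** Lemma 1 is a one-sided relative of Shelah's existence theorem for convergent sequences (see [BV, §4]). Defining a type as an average is classical [CT, Ch. III]. Naming $|M|$ approximate realizations and counting the exceptions is also the last step of [S, 3.17]. Lemmas 2 and 3 and the change of model in §4 are standard ultrapower arguments in the style of [K]; compare [S, 3.15, 3.6, 2.5]. The chain in Lemma 4 is adapted from [S, 3.14]; the simplification comes from proving the ncp first and then using it. Section 3 follows the outline of [S, 3.15, 4.3, 4.6].

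## 2. Proof of Theorem A

### From stability to saturation

**Lemma 1.** *Suppose $\varphi(x,B)$ is consistent in $M$, and $\neg\varphi$ has no ladder of length σ in $M$, where σ is a small cardinal. Then there are $a_\alpha\in M$ $(\alpha<\theta)$ such that, for each $b\in B$, the formula $\varphi(a_\alpha,b)$ fails for fewer than σ indices α.*

*Proof.* At stage α, let $B_\alpha\subseteq B$ contain one representative $b$ for each set $\{\beta<\alpha:\varphi(a_\beta,b)\}$ that occurs with $b\in B$. Then $|B_\alpha|\le2^{|\alpha|}$. So we can choose $a_\alpha$ realizing the small set $\varphi(x,\bigcup_{\beta\le\alpha}B_\beta)$.

Suppose some $b\in B$ fails along an increasing sequence $(\alpha_i)_{i<\sigma}$. Let $b_j$ be the representative of $b$ in $B_{\alpha_j}$. If $i<j$, then $\neg\varphi(a_{\alpha_i},b_j)$, because $b_j$ represents $b$. If $i\ge j$, then $\varphi(a_{\alpha_i},b_j)$, by the choice of $a_{\alpha_i}$. This is a ladder of length σ for $\neg\varphi$, a contradiction. ∎

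For a small infinite cardinal σ and $\bar z=(z_i)_{i<\sigma^+}$, put
$$\varphi^\sigma(y,\bar z)\;=\;\bigvee_{j<\sigma^+}\ \bigwedge_{j\le i<\sigma^+}\varphi(z_i,y).$$
This says that $\varphi(z_i,y)$ holds for all sufficiently large $i<\sigma^+$.

**Proof of (1)⇒(3).** For each τ-formula $\varphi(x,y)$, fix a cover bound $\sigma=\sigma_\varphi$ so large that $\neg\varphi$ has no ladder of length σ. In any model of $T$, let $E_{\bar c}$ be the set defined by $\varphi^\sigma(y,\bar c)$. We have two facts.

(i) *$\varphi(x,E_{\bar c})$ is consistent for every $\bar c$.* Any σ of its formulas are satisfied by $c_i$ for large $i<\sigma^+$, and σ is a cover bound.

(ii) *If $\varphi(x,B)$ is consistent, then $B\subseteq E_{\bar c}$ for some $\bar c$.* Take the first $\sigma^+$ terms of the sequence in Lemma 1.

For each φ, add to $T_0$ a tuple $F_\varphi$ of new function symbols, of the same length as $x$, and the axiom
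$$\forall\bar z\,\forall y\,\Big[\varphi^\sigma(y,\bar z)\ \to\ \exists^{<\sigma}t\ \neg\varphi\big(F_\varphi(\bar z,t),y\big)\Big].\tag{$*$}$$
The quantifier "there are fewer than σ" is expressible in $L_{\theta,\theta}$. We have added at most $(|\tau|+\theta)^{<\theta}$ symbols.

Consider a small part of the resulting set of sentences. Restrict a model of $T_0$ to a small vocabulary containing the old symbols of this part. Take an elementary submodel of size θ, and list its elements without repetition as $(t_\alpha)_{\alpha<\theta}$. For each relevant φ and each $\bar c$ in the submodel, Lemma 1 applies there to $E_{\bar c}$, by (i) and elementarity. Setting $F_\varphi(\bar c,t_\alpha)=a_\alpha$ makes $(*)$ true. By compactness the whole set has a model. Let $T_1$ be its complete theory.

Now let $M\models T_1$, and let $\varphi(x,B)$ be consistent with $|B|<|M|$. By (ii), $B\subseteq E_{\bar c}$ for some $\bar c$. By $(*)$, at most $|B|\cdot\sigma<|M|$ elements $t$ satisfy $\neg\varphi(F_\varphi(\bar c,t),b)$ for some $b\in B$. For any other $t$, the tuple $F_\varphi(\bar c,t)$ realizes $\varphi(x,B)$. ∎

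**Proof of (1)⇒(2).** Given φ, let $\varphi'(x;y,u,v)$ be $\varphi(x,y)\leftrightarrow u=v$. Choose a small infinite σ such that $\neg\varphi'$ has no ladder of length σ.

Let $M\prec N$ and $a\in N$. Apply Lemma 1 to the instances of $\varphi'$ over $M$ that $a$ satisfies. For each $b\in M$, the truth values of $\varphi(a_\alpha,b)$ and $\varphi(a,b)$ then differ for fewer than σ indices α. So $\varphi^\sigma(y,(a_i)_{i<\sigma^+})$ defines $\{b\in M:\varphi(a,b)\}$. ∎

The implication **(3)⇒(4)** is immediate.

### The converse

**Lemma 2.** *Let $N=M^I/D$, where $M\models T$ and $D$ is λ-regular. Let σ be a cover bound for φ. Suppose $E$ is definable with parameters in $N$ and $\varphi(x,E)$ is σ-consistent. Then $N$ realizes $\varphi(x,B)$ for every $B\subseteq E$ of size at most λ.*

*Proof.* Let $\chi(y,d)$ define $E$, and write $B=\{b_\alpha:\alpha<\lambda\}$. We identify tuples of $N$ with representing functions. The σ-consistency of $\varphi(x,E)$ is expressed by a single formula about $d$, so this formula holds of $d(s)$ for almost all $s$. For these $s$, the small set
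$$\{\varphi(x,b_\alpha(s)):\alpha\in w_s,\ M\models\chi(b_\alpha(s),d(s))\}$$
is σ-consistent, so it has a realization $a(s)$. By Łoś's theorem, $a$ realizes $\varphi(x,B)$. ∎

**Lemma 3.** *Suppose $T$ does not have the ncp, $M\models T$, and $U$ is an ultrafilter on θ. Then $M^\theta/U$ is not locally $(2^\theta)^+$-saturated.*

*Proof.* Let φ have no cover bound. For each $i<\theta$, some model of $T$ has a small set $B_i$ such that $\varphi(x,B_i)$ is $|i|$-consistent but not realized. A sentence expresses the existence of such a set of a given small size, so we may take $B_i$ in $M$.

Put $B=\prod_iB_i/U$, so that $|B|\le2^\theta$. By Łoś's theorem, $\varphi(x,B)$ is consistent. Given any $a\in M^\theta/U$, choose $b(i)\in B_i$ with $\neg\varphi(a(i),b(i))$. Then $b\in B$ and $\neg\varphi(a,b)$. So $\varphi(x,B)$ is not realized. ∎

**Lemma 4.** *Suppose $T$ has the ncp and $\varphi(x,y)$ witnesses that $T$ is unstable. Let $\psi(x,z)$ be any τ-formula. Then every theory $T_1\supseteq T$ has arbitrarily large models $M$ containing nonempty sets $A,C$ of at most θ tuples such that:*

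*(a) $q(y)=\{\varphi(a,y)\wedge\neg\varphi(c,y):a\in A,\ c\in C\}$ is consistent;*

*(b) for no $d\in M$ is $\psi(x,d)$ true throughout $A$ and false throughout $C$.*

*Proof.* Replacing ψ by $\psi(x,z)\vee u\ne v$ only strengthens (b). So we may assume that in every model some instance of ψ holds of all $x$.

Let σ be a cover bound both for $\psi(x,z)\wedge\neg\varphi(x,y)$, as a formula in $x$, and for $\varphi(x,y)\wedge\neg\varphi(x',y)$, as a formula in $y$. Take any $\mu=\mu^{<\theta}\ge\theta$ at least as large as the vocabulary of $T_1$. Let $N$ be a μ-regular ultrapower of a model of $T_1$ of size at least μ.

Since $T$ is complete, $N$ contains a ladder $(a_i,b_i)_{i<\sigma^+}$ for φ. Put $A=\{a_i:i<\sigma^+\}$ and
$$p(x)=\{\psi(x,d)\wedge\neg\varphi(x,b_j):\ j<\sigma^+,\ d\in N,\ \psi(a,d)\text{ for all }a\in A\}.$$
Any σ formulas of $p$ are satisfied by $a_i$ for large $i$. The set of parameters $(d,b_j)$ is definable over the ladder, which is small. By Lemma 2, any μ formulas of $p$ have a common realization in $N$.

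By recursion on $\xi<\theta$, choose

- $M_\xi\prec N$ of size μ, containing the ladder and all earlier $M_\eta$ and $c_\eta$;
- $c_\xi\in N$ realizing the formulas of $p$ with parameters in $M_\xi$, of which there are at most $\mu^{<\theta}=\mu$.

Let $M=\bigcup_\xi M_\xi\prec N$ and $C=\{c_\xi:\xi<\theta\}$.

Each $c_\xi$ satisfies $\neg\varphi(x,b_j)$ for all $j<\sigma^+$. Hence any σ formulas of $q$ are satisfied by $b_j$ for large $j$. As σ is a cover bound, (a) follows.

Each $d\in M$ lies in some $M_\xi$. If $\psi(x,d)$ holds throughout $A$, then it holds of $c_\xi$. This proves (b). ∎

**Proof of (4)⇒(1).** Lemma 3, applied to a sufficiently large model of $T_1$, shows that $T$ has the ncp. If φ witnessed instability, Lemma 4 with $\psi=\varphi$ would give arbitrarily large models of $T_1$ that omit $q$. These models are not even locally $\theta^+$-saturated. ∎

**Proof of (2)⇒(1).** Suppose φ witnesses instability. Let $\psi(x,z)$ be given by definable stability for φ with the roles of $x$ and $y$ exchanged. Apply Lemma 4 with $T_1=T$, and realize $q$ by $b$ in an elementary extension of $M$. Some $\psi(x,d)$ with $d\in M$ defines $\{a\in M:\varphi(a,b)\}$. This set contains $A$ and is disjoint from $C$, contradicting (b). ∎

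This completes the proof of Theorem A.

## 3. Proof of Theorem B

Given formulas $\varphi_i(x,y_i)$ $(i<\theta)$, call a cardinal $\alpha<\theta$ *bad* if there is a small unrealized set $\Gamma_\alpha$ of instances of $\{\varphi_i:i<\alpha\}$ whose subsets of size less than α are all realized. By completeness, this does not depend on the model of $T$.

The theory $T$ has the *global ncp* if, for every such sequence of formulas, the set of bad cardinals belongs to no normal ultrafilter on θ. This is the definition in [S, 4.1], as one sees by shrinking $\Gamma_\alpha$ to an unrealized subset of least cardinality.

**Necessity in (a) and (b).** Let $D$ be λ-regular on λ, let $U$ be an ultrafilter on θ, and put $M'=M^\lambda/D$ for some $M\models T$. Then $(M')^\theta/U$ is the ultrapower of $M$ by the product ultrafilter on $\theta\times\lambda$. This ultrafilter is λ-regular, with $w_{(i,s)}=w_s$. Applying Lemma 3 to $M'$ proves necessity in (a).

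For (b), suppose the set of bad cardinals lies in a normal $U$, and take the sets $\Gamma_\alpha$ in $M'$. Consider any choice of formulas $\varphi_{i(\alpha)}(x,b(\alpha))\in\Gamma_\alpha$. By normality, $i(\alpha)$ has a constant value $i$ almost everywhere. So the choice defines a formula $\varphi_i(x,b)$ over $(M')^\theta/U$.

There are at most $2^\theta$ such formulas, and they form a consistent set by Łoś's theorem. No $a$ realizes this set, since we can choose from each $\Gamma_\alpha$ a formula that $a(\alpha)$ fails.

**Sufficiency in (a).** Let $N=M^I/D$ with $D$ λ-regular, and let $\varphi(x,B)$ be consistent in $N$ with $|B|\le\lambda$. Realize it by $a$ in an elementary extension. The set $E=\{b\in N:\varphi(a,b)\}$ is definable and contains $B$, and $\varphi(x,E)$ is consistent. Apply Lemma 2.

**Sufficiency in (b).** Let $N$ be as above. Since $|\tau|\le\theta$, we can list all formulas with object variables $x$ as $\varphi_i(x,y_i)$, $i<\theta$. Let $\Gamma=\{\varphi_{i(\xi)}(x,b_\xi):\xi<\lambda\}$ be consistent in $N$. Realize it by $a$ in an elementary extension, and let $\psi_i(y_i,d_i)$ define $\{b\in N:\varphi_i(a,b)\}$ in $N$. Put
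$$p_{s,\alpha}=\{\varphi_i(x,b):i<\alpha,\ M\models\psi_i(b,d_i(s))\}.$$
For each fixed $\alpha<\theta$, the $|\alpha|$-consistency of $p_{s,\alpha}$ is expressed by one formula about $(d_i(s))_{i<\alpha}$. That formula is true of $(d_i)_{i<\alpha}$ in $N$, so it holds for almost all $s$.

The well-order $\theta^I/D$ has elements above all the constants, such as $s\mapsto|w_s|$. Let $h$ represent the least one. Every function below $h$ is constant almost everywhere. Hence the image of $D$ under $h$ is a normal ultrafilter, and in particular $h(s)$ is almost always a regular cardinal [J, Ch. 10].

For almost all $s$, the set $p_{s,\alpha}$ is $|\alpha|$-consistent for *every* $\alpha<h(s)$. Otherwise a choice of counterexamples $\alpha(s)<h(s)$ would be constant almost everywhere, contrary to what we just showed.

So, for almost all $s$, every subset of $p_{s,h(s)}$ of size less than $h(s)$ is realized. By the global ncp, $h(s)$ is almost never bad. Thus $p_{s,h(s)}$ is almost always consistent.

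Let $c(s)$ realize those formulas $\varphi_{i(\xi)}(x,b_\xi(s))$, $\xi\in w_s$, that belong to $p_{s,h(s)}$. Each fixed ξ is included for almost all $s$. Hence $c$ realizes Γ in $N$. ∎

## 4. Proof of Theorem C

The example is the order of finite continued fractions with ordinal entries. It is a countable union of scattered orders. Self-similar orders of this kind go back to Galvin and Laver [L], and a related order is used for a different purpose in [S, 1.10].

For a set $X$ of ordinals, let $L(X)$ be the set of nonempty finite sequences from $X$. To compare two sequences, pad them with $-\infty$ and find the first position $n\ge0$ at which they differ. Use the usual order of the entries if $n$ is even, and the reverse order if $n$ is odd. An increasing map $f:X\to Y$ acts entrywise as an embedding $L(X)\to L(Y)$, also written $f$.

Call an infinite ordinal δ *indecomposable* if $\gamma+\delta=\delta$ for all $\gamma<\delta$. Fix such a δ, put $L=L(\delta)$, and write $L^*$ for the reverse order. The sequences beginning with α form a convex block of type $L^*+1$, whose last point is $\langle\alpha\rangle$. Thus $L\cong\sum_{\alpha<\delta}(L^*+1)$, and indecomposability gives
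$$\sum_{\alpha<\gamma}(L^*+1)\;+\;L\;\cong\;L\qquad(\gamma<\delta).\tag{1}$$
For $\gamma=1$ this says $L\cong L^*+1+L$. The right side is isomorphic to its own reverse, so
$$L^*\cong L.\tag{2}$$

**Lemma 5.** *If $f:X\to Y$ is an increasing bijection between bounded subsets of δ, then $f:L(X)\to L(Y)$ extends to an automorphism of $L$.*

*Proof.* Let $R$ be the set of ordinals in δ that are above every member of $X$. It has order type δ. For $\alpha\in X$, let $J_\alpha=\{\beta<\alpha:[\beta,\alpha)\cap X=\emptyset\}$. Then $\delta\setminus X$ is the disjoint union of $R$ and the sets $J_\alpha$.

For each finite sequence η from $X$, possibly empty, let $C_\eta$ consist of the sequences that begin with

- $\eta^\frown\beta$ for some $\beta\in R$, or
- $\nu^\frown\beta$ for some $\beta\in J_\alpha$, in case $\eta=\nu^\frown\alpha$.

Looking at the first entry outside $X$ shows that the sets $C_\eta$ partition $L\setminus L(X)$. We claim that each is convex and isomorphic to $L$.

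The set $C_\emptyset$ is a final segment of $L$ isomorphic to $L$. The set $C_{\langle\alpha\rangle}$ consists of the blocks indexed by $J_\alpha$, followed immediately by the initial segment $\{\alpha^\frown\zeta:\zeta\in C_\emptyset\}$ of block α. So it is convex, of type $\sum_{J_\alpha}(L^*+1)+L^*$. By (1) and (2), this is isomorphic to $L$.

Finally, $C_{\nu^\frown\alpha}$ is the image of $C_{\langle\alpha\rangle}$ under $\zeta\mapsto\nu^\frown\zeta$. This map preserves or reverses the order of $L$ and has convex range. The claim follows from (2).

Fix $\rho\in R$. Since $\eta^\frown\rho\in C_\eta$, the relative order of the sets $C_\eta$ and the points of $L(X)$ can be read off from $L(X\cup\{\rho\})$.

Construct $C'_\eta$ and $\rho'$ in the same way from $Y$. Extending $f$ by $\rho\mapsto\rho'$ shows that the correspondence $\eta\mapsto f(\eta)$ on points and $C_\eta\mapsto C'_{f(\eta)}$ on convex pieces preserves order. Choose an isomorphism $C_\eta\to C'_{f(\eta)}$ for each η. The union of these maps with $f$ is the required automorphism. ∎

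**Ultrapowers of $L(\delta)$.** Suppose also that $\operatorname{cf}\delta\ge\theta$, and let $D$ be λ-regular on $I$. Let $\delta'$ be the order type of the well-order $\delta^I/D$, and let $k:\delta\to\delta'$ be the diagonal map.

By countable completeness, a function from $I$ into $L(\delta)$ has constant length almost everywhere. Hence
$$L(\delta)^I/D\cong L(\delta'),$$
and the diagonal elementary embedding is $k$ acting entrywise.

The ordinal $\delta'$ is indecomposable, since each nonempty final segment of it is an ultraproduct of copies of δ. Moreover,
$$\operatorname{cf}\delta'>\lambda,\tag{3}$$
because any functions $g_\alpha:I\to\delta$ $(\alpha<\lambda)$ are bounded modulo $D$ by $s\mapsto\sup_{\alpha\in w_s}g_\alpha(s)$.

Now let $T$ be the $L_{\theta,\theta}$-theory of $L(\theta)$, and fix a λ-regular $D$. In Steps 1 and 2, the tuple $x$ and its realizations may have length up to λ. Each formula still uses a small set of variables.

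**Step 1: $N=L(\theta)^I/D$ is fully $\lambda^+$-saturated.** Applying the preceding remarks twice, write $N=L(\delta)$ and $N^I/D=L(\delta')$, with diagonal embedding $k$. Both δ and $\delta'$ are indecomposable. By (3), their subsets of size at most λ are bounded.

Let $\Gamma(x)$ be a consistent set of formulas over $N$, indexed by λ. Its parameters lie in $L(X)$ for some $X\subseteq\delta$ of size at most λ. Let $c(s)$ realize the formulas with indices in $w_s$. Then $c$ realizes $k(\Gamma)$ in $L(\delta')$.

Choose $Y\subseteq\delta'$ of size at most λ containing $k[X]$ and all ordinals occurring in $c$. The order type of $Y$ is less than $\lambda^+\le\delta$, so there is an increasing map $e:Y\to\delta$.

By Lemma 5, $ke$ extends to an automorphism of $L(\delta')$. So $ke(c)$ realizes $kek(\Gamma)$. Since $k$ is elementary, $e(c)$ realizes $ek(\Gamma)$ in $N$. By Lemma 5 again, $ek{\restriction}L(X)$ extends to an automorphism π of $N$. Then $\pi^{-1}e(c)$ realizes Γ.

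**Step 2: the same holds for every $M\models T$.** Let $\Gamma=\{\varphi_\alpha(x,b_\alpha):\alpha<\lambda\}$ be consistent in $M^I/D$. For each $s$, choose tuples $b'_\alpha(s)\in L(\theta)$ such that, for every $w\subseteq w_s$,
$$\{\varphi_\alpha(x,b'_\alpha(s)):\alpha\in w\}\text{ is realized in }L(\theta)
\iff
\{\varphi_\alpha(x,b_\alpha(s)):\alpha\in w\}\text{ is realized in }M.$$
This is possible because a single sentence, true in $M$, asserts the existence of parameters with this pattern. For $\alpha\notin w_s$ the choice is arbitrary.

By Łoś's theorem, $\{\varphi_\alpha(x,b'_\alpha):\alpha<\lambda\}$ is consistent in $N$. By Step 1 it has a realization $c'$. Choose $c(s)$ in $M$ satisfying $\varphi_\alpha(x,b_\alpha(s))$ for all those $\alpha\in w_s$ for which $\varphi_\alpha(c'(s),b'_\alpha(s))$ holds. Then $c$ realizes Γ.

**Step 3: $T$ is neither stable nor definably stable.** The points $\langle\alpha\rangle$, $\alpha<\theta$, give a ladder for $x<y$, so $T$ is unstable. By Step 2 and Theorem B(a), applied with $\lambda=2^\theta$, the theory $T$ has the ncp. By Theorem A, it is therefore not definably stable. ∎

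**Where the argument in [S] fails.** Case 2 of the proof of 3.20 applies Claim 3.14 to a λ-regular ultrafilter $D$. That claim gives a failure of $\chi^+$-saturation for $\chi=\operatorname{cf}(\theta^\lambda/D)$. By (3), $\chi>\lambda$, so no failure of $\lambda^+$-saturation follows. The proof of 4.9 refers back to the same argument.

Thus local minimality implies local Keisler-minimality, but not conversely. We leave open a description of the Keisler-minimal theories that are not definably stable.
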